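\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Seq}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\Gam}{{\bf\Gamma}}
\newcommand{\Oo}{{\sf O}}
\newcommand{\UO}{{\sf UO}}
\newcommand{\oto}{\overset{\sf o}{\longrightarrow}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[A Dichotomy for Order Convergence]{A Dichotomy for Order Convergence via the Lorentz Seminorm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for the descriptive complexity of order convergence in a separable Banach lattice $X$. If the Lorentz seminorm of $X$ is a norm, then the decreasing sequences with infimum zero form a $G_\delta$ set, unbounded order convergence is ${\bf\Pi}^0_3$, and order convergence is analytic. Otherwise, the first set is complete coanalytic and both convergences are complete for the class dual to $\mathcal A{\bf\Pi}^1_1$, where $\mathcal A$ is the Suslin operation.

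This determines the maximal complexity of order convergence, together with the lattices attaining it, and describes the union of the transfinite Fatou hierarchy without reference to ordinals. We also show that in the spaces $C(K,L_1)$ order convergence is Borel (of unbounded rank), complete analytic or of maximal complexity, according to the topology of $K$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out exactly how complicated order convergence can be in a separable Banach lattice, and which lattices realize the worst case. Both questions turn out to be governed by one classical seminorm.

Throughout, $X$ is a non-zero separable real Banach lattice. We consider three types of convergence for a sequence $(x_n)$ in $X$.
\begin{itemize}
\item {\em Order convergence} to $x$, written $x_n\oto x$, means that for some net $z_\mu\downarrow0$ each inequality $|x_n-x|\le z_\mu$ holds for all large $n$.
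\item {\em $\sigma$-Order convergence} is defined in the same way with a sequence $z_m\downarrow 0$. By separability, it agrees with order convergence \cite[Proposition 2.4]{ARTT}.
\item {\em Unbounded order convergence} to $x$ means that $|x_n-x|\wedge v\oto0$ for every $v\in X_+$.
\end{itemize}
By translation it suffices to study the sets $\Oo(X),\UO(X)\subseteq X^\N$ of order null and unbounded order null sequences. Closely tied to these are the coanalytic sets
\begin{align*}
X_{\downarrow0}&=\big\{(x_n)\in X^\N\;\big|\; x_0\ge x_1\ge\ldots\ge0=\inf\nolimits_nx_n\big\},\\
X^{\uparrow\infty}&=\big\{(x_n)\in X^\N\;\big|\; 0\le x_0\le x_1\le\ldots\text{ has no upper bound in }X\big\}.
\end{align*}

What is known about these sets is due to Avil\'es, Rosendal, Taylor and Tradacete. In \cite{ARTT} they showed that $\Oo(X)$ is ${\bf\Delta}^1_2$. In \cite{HOF} they introduced the $\alpha$-Fatou properties, showed that these do not stabilize below $\omega_1$, and proved that
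\begin{equation}\label{eq:HOF}
X_{\downarrow0}\text{ is Borel}\iff\Oo(X)\text{ is analytic}\iff X\text{ is $\alpha$-Fatou for some }\alpha<\omega_1.
\end{equation}
Most recently, in \cite{MOC}, they constructed a lattice $X$ for which $X_{\downarrow0}$ is ${\bf\Pi}^1_1$-complete and a lattice $Y$ for which $Y^{\uparrow\infty}$ is ${\bf\Pi}^1_1$-complete. These theorems do not say which complexities $X_{\downarrow0}$ can have in general, nor where between ${\bf\Pi}^1_1$ and ${\bf\Delta}^1_2$ the sharp bound for $\Oo(X)$ lies.

Our answer involves two notions. The first is the {\em Lorentz seminorm}
$$
\norm x_L=\inf\big\{\sup\nolimits_n\norm{x_n}\;\big|\;0\le x_n\uparrow|x|\big\}
$$
(see, e.g., \cite{Hol}). The Fatou property says precisely that $\norm\cdot_L=\norm\cdot$. We shall only ask whether $\norm\cdot_L$ is a norm, which is unaffected by renorming. The second is the class $\Gam$ of subsets $A$ of Polish spaces that can be written as
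\begin{equation}\label{eq:Gamma}
p\in A\iff\forall\sigma\in\N^\N\;\exists k\;\;p\in A_{\sigma|k}
\end{equation}
with analytic sets $A_s$, $s\in\N^{<\N}$. Thus $\Gam$ consists of the complements of the sets in $\mathcal A{\bf\Pi}^1_1$. It lies strictly between the $\sigma$-algebra generated by the analytic sets and ${\bf\Delta}^1_2$.

\begin{thm}\label{thm:main}
Let $X$ be a non-zero separable Banach lattice.
\begin{enumerate}
\item[(A)] If $\norm\cdot_L$ is a norm, then $X_{\downarrow0}$ is ${\bf\Pi}^0_2$-complete, $\UO(X)$ is ${\bf\Pi}^0_3$-complete and $\Oo(X)$ is analytic.
\item[(B)] If $\norm\cdot_L$ is not a norm, then $X_{\downarrow0}$ and $X^{\uparrow\infty}$ are ${\bf\Pi}^1_1$-complete, while $\Oo(X)$ and $\UO(X)$ are $\Gam$-complete.
\end{enumerate}
Moreover, $\Oo(X)$ is Borel if and only if $X^{\uparrow\infty}$ is Borel.
\end{thm}

The theorem is proved in ZFC. It sharpens \eqref{eq:HOF} as follows.

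\begin{cor}\label{cor:main}
For a separable Banach lattice $X$, each of the following conditions implies the others.
\begin{enumerate}
\item $X$ is $\alpha$-Fatou for some $\alpha<\omega_1$,
\item $\norm\cdot_L$ is a norm,
\item $X_{\downarrow0}$ is $G_\delta$,
\item $X_{\downarrow0}$ is not ${\bf\Pi}^1_1$-complete,
\item unbounded order convergence is Borel,
\item order convergence belongs to the $\sigma$-algebra generated by the analytic sets.
\end{enumerate}
\end{cor}

So the Fatou rank of $X$ has no influence on the Borel class of $X_{\downarrow0}$, and the completeness found in \cite{MOC} holds in {\em every} lattice outside the Fatou hierarchy. Condition (2) amounts to saying that norm bounded increasing sequences are dominable, a property studied by Bilokopytov \cite{Bil} under the name of pointwise demicontinuity. The shape of Theorem \ref{thm:main} recalls the theorem of Kechris, Louveau and Woodin \cite{KLW} that a coanalytic $\sigma$-ideal of compact sets is either $G_\delta$ or ${\bf\Pi}^1_1$-complete. The proof was also guided by the link, due to Shelah, between definability of maximal antichains in a ccc forcing and the absence of dominating reals (see \cite{RS}). None of these results is used below.

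Our second theorem shows that both alternatives occur among classical spaces, and that ``analytic'' in (A) cannot be improved. Let $L_1=L_1[0,1]$.

\begin{thm}\label{thm:examples}
Let $K$ be a non-empty compact metrizable space and $X=C(K,L_1)$.
\begin{enumerate}
\item If $K$ is countable, then $\Oo(X)$ is Borel. Its Borel rank is unbounded in $\omega_1$ as $K$ varies.
\item If $K$ is uncountable and its isolated points are dense, then $\Oo(X)$ is ${\bf\Sigma}^1_1$-complete.
\item If the isolated points of $K$ are not dense, then $\Oo(X)$ is $\Gam$-complete.
\end{enumerate}
In cases (1) and (2), $X$ has the Fatou property.
\end{thm}

One point remains open. By Theorem \ref{thm:main}, the set $\Oo(X)$ is always Borel, analytic and non-Borel, or $\Gam$-complete. Under analytic determinacy, the middle case gives a ${\bf\Sigma}^1_1$-complete set \cite[Section 26.B]{Kec}. We do not know whether this last assertion is provable in ZFC for all $X$.

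\section{Upper bounds for order convergences}

We let $\N=\{0,1,\ldots\}$. A set is {\em hard} for a class if every member of the class in a zero-dimensional Polish space is a continuous preimage of it. It is {\em complete} if it also belongs to the class.

The class $\mathcal A{\bf\Pi}^1_1$ contains the analytic and the coanalytic sets and is closed under countable unions and intersections \cite[Section 25.C]{Kec}. It therefore contains the $\sigma$-algebra generated by the analytic sets. On the other hand, a universal analytic set yields, through \eqref{eq:Gamma}, a universal $\Gam$ set, whose diagonal is in $\Gam$ but not in $\mathcal A{\bf\Pi}^1_1$. Both classes are closed under continuous preimages. Consequently, {\em no $\Gam$-hard set lies in the $\sigma$-algebra generated by the analytic sets}.

Fix a countable norm dense set $D\subseteq X_+$ and a weak unit $e\in X_+$. Let $X^\delta$ be the Dedekind completion of $X$. Recall that suprema and infima existing in $X$ are preserved in $X^\delta$, and that each element of $X^\delta$ is both a supremum and an infimum of elements of $X$.

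Given $(x_n)$, the set of $z\in X$ with $|x_n|\le z$ for all large $n$ is downward directed. Order convergence to $0$ says that this set is non-empty and has infimum $0$. Hence, as in \cite[Lemma 2.3]{ARTT},
\begin{equation}\label{eq:o}
\begin{split}
x_n\oto0&\iff\forall y>0\;\exists z\;\big(y\not\le z\;\;\&\;\;|x_n|\le z\text{ for all large }n\big)\\
&\iff (x_n)\text{ is order bounded and }\limsup\nolimits_n|x_n|=0\text{ in }X^\delta.
\end{split}
\end{equation}
For $v\in X_+$ we have $e\wedge\limsup_n(|x_n|\wedge v)\le\limsup_n(|x_n|\wedge e)$. This gives the standard equivalence
\begin{equation}\label{eq:uo}
(x_n)\in\UO(X)\iff|x_n|\wedge e\oto0.
\end{equation}
Also, $\Oo(X)$ consists exactly of the order bounded members of $\UO(X)$.

\begin{prop}\label{prop:upper}
The sets $\Oo(X)$ and $\UO(X)$ belong to $\Gam$.
\end{prop}

\begin{proof}
Let $\pi\colon\N^\N\to X_+\setminus\{0\}$ be a continuous surjection. For $s\in\N^{<\N}$, the function
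$$
d_s(z)=\inf\big\{\norm{(\pi(\sigma)-z)^+}\;\big|\;s\subseteq\sigma\big\}
$$
is $1$-Lipschitz, so the set
$$
A_s=\big\{(x_n)\;\big|\;\exists z\;\big(d_s(z)>0\;\;\&\;\;|x_n|\le z\text{ for all large }n\big)\big\}
$$
is analytic. By continuity of $\pi$, we have $\pi(\sigma)\not\le z$ if and only if $d_{\sigma|k}(z)>0$ for some $k$. So the first line of \eqref{eq:o} expresses $\Oo(X)$ in the form \eqref{eq:Gamma}. By \eqref{eq:uo}, $\UO(X)$ is a continuous preimage of $\Oo(X)$.
\end{proof}

In particular, both sets have the Baire property and are universally measurable, since these properties are preserved by the Suslin operation \cite[Section 29]{Kec}.

To obtain lower bounds, we need to convert increasing sequences into order null sequences without losing track of their size.

\begin{lemma}\label{lem:increments}
Let $v\in X_+$ and let $(f_n)$ be an increasing sequence in $X_+$. Put
$$
h_0=0,\qquad h_n=v\wedge2^n(f_n-v)^+\quad(n\ge1),\qquad\delta_n=h_{n+1}-h_n,
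$$
and let $P$ be the projection of $X^\delta$ onto the band generated by the vectors $(f_n-v)^+$. Then
\begin{enumerate}
\item $0\le\delta_n\oto0$,
\item $\frac14Pv\le\sup_n\delta_n\le Pv$,
\item $(I-P)f_n\le v$ for all $n$, and $Pv\le Pf$ for every upper bound $f\in X^\delta$ of $(f_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_n$ be the projection onto the band generated by $(f_n-v)^+$. Then $Q_n\uparrow P$, $Q_nv\le Q_nf_n$ and $(I-Q_n)f_n\le v$, which gives (3). Moreover, $h_n\uparrow Pv$, so $0\le\delta_n\le Pv-h_n\downarrow0$. This proves (1) and the upper estimate in (2).

For the lower estimate, it suffices to show that $h_n\le4(\delta_0\vee\ldots\vee\delta_{n-1})$. By Kakutani's representation of the ideal generated by $v$, this may be checked pointwise. Note that $h_{i+1}\ge v\wedge2h_i$ for all $i$. At a point where $h_n>0$, let $i<n$ be least with $h_{i+1}>h_n/2$. There $h_i\le h_n/2\le v/2$. Hence $h_{i+1}\ge2h_i$ and $\delta_i\ge h_{i+1}/2>h_n/4$.
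\end{proof}

We regard double sequences as sequences by means of a fixed bijection $\N^2\to\N$. If $(\delta_{i,n})$ is order bounded in $X_+$ and $\delta_{i,n}\oto0$ for each fixed $i$, then
\begin{equation}\label{eq:double}
\limsup_{(i,n)}\delta_{i,n}=\inf_j\,\sup_{i\ge j}\,\sup_n\,\delta_{i,n}\qquad\text{in }X^\delta.
\end{equation}
Indeed, a cofinite set of indices contains all but finitely many rows, which gives $\ge$. For $\le$, bound the left side by the supremum over the cofinite set $\{(i,n)\mid i\ge j\text{ or }n\ge m\}$ and let $m\to\infty$.

\begin{prop}\label{prop:bounded}
There is a continuous map $\Phi$ from the closed set of increasing sequences in $X_+$ into $X^\N$ such that $(x_n)$ is order bounded if and only if $\Phi((x_n))\in\Oo(X)$.
\end{prop}

\begin{proof}
For each $i$, apply Lemma \ref{lem:increments} with $v=2^ie$ and $f_n=x_n$. This yields vectors $\delta_{i,n}$ and band projections $P_0\ge P_1\ge\ldots$. Set $\Phi((x_n))=(\delta_{i,n})$. Each coordinate is a lattice-linear expression in $e$ and finitely many $x_n$, so $\Phi$ is continuous.

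Suppose that $x_n\le z$ for all $n$. Then $\sup_n\delta_{i,n}\le2^iP_ie\le P_iz\le z$. In particular, $P_ie\downarrow0$, and so $P_i\downarrow0$, as $e$ is a weak unit. Thus $P_iz\downarrow0$, and $(\delta_{i,n})\in\Oo(X)$ by \eqref{eq:double}.

Conversely, if $(\delta_{i,n})\in\Oo(X)$, then this sequence has an upper bound $z$. So $2^iP_ie\le4z$ for all $i$, and again $P_i\downarrow0$. By Lemma \ref{lem:increments}(3), we have $(I-P_0)x_n\le e$ and
$$
(P_i-P_{i+1})x_n=P_i(I-P_{i+1})x_n\le2^{i+1}P_ie\le8z.
$$
As $x_n$ is the supremum of these disjoint pieces, $x_n\le e\vee8z$ for all $n$.
\end{proof}

\section{The Lorentz seminorm}

For any lattice seminorm $q$ on $X$, let
$$
q_L(x)=\inf\big\{\sup\nolimits_nq(x_n)\;\big|\;0\le x_n\uparrow|x|\big\}.
$$
If $x_n\uparrow x$ and $y_n\uparrow y$, then $x_n+y_n\uparrow x+y$ and $x_n\wedge y_n\uparrow x\wedge y$. It follows that $q_L$ is again a lattice seminorm, and clearly $q_L\le q$. Applying this twice, we obtain lattice seminorms $\norm\cdot_{LL}\le\norm\cdot_L\le\norm\cdot$, which are therefore $1$-Lipschitz. If $z_n\downarrow0$ and $y\ge0$, then $(y-z_n)^+\uparrow y$, whence
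\begin{equation}\label{eq:basic}
\sup_nq\big((y-z_n)^+\big)\ge q_L(y).
\end{equation}

\begin{lemma}\label{lem:Gdelta}
If $\norm\cdot_L$ is a norm, then $X_{\downarrow0}$ is $G_\delta$.
\end{lemma}

\begin{proof}
The decreasing positive sequences form a closed set. We claim that such a sequence $(z_n)$ has infimum $0$ if and only if
$$
\forall y\in D\;\;\forall j\;\;\exists n\quad\norm{(y-z_n)^+}>\norm y_L-2^{-j},
$$
which is a $G_\delta$ condition. Necessity is \eqref{eq:basic}. Conversely, suppose that $(z_n)$ has a lower bound $y_0>0$. Then the continuous function $y\mapsto\sup_n\norm{(y-z_n)^+}-\norm y_L$ is negative at $y_0$, and hence at some point of $D$.
\end{proof}

To treat unbounded order convergence, we need the second iterate $\norm\cdot_{LL}$. The next lemma uses separability to show that it cannot degenerate.

\begin{lemma}\label{lem:LL}
If $\norm\cdot_L$ is a norm, then so is $\norm\cdot_{LL}$.
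\end{lemma}

\begin{proof}
Let $y\ge0$ and $\norm y_{LL}=0$. For each $j$, choose $0\le y^j_n\uparrow_ny$ with $\norm{y^j_n}_L<2^{-j}$ for all $n$. Let $(v_j)$ list $D$ with every element repeated infinitely often. Since $y-y^j_n\downarrow_n0$, \eqref{eq:basic} allows us to choose a term $w_j=y^j_{n(j)}$ such that
$$
\norm{(v_j-(y-w_j))^+}>\norm{v_j}_L-2^{-j}.
$$

We claim that $\sup_{j\ge J}w_j=y$ for every $J$. Let $z$ be an upper bound of $\{w_j\mid j\ge J\}$ and put $v=y-y\wedge z\ge0$. For $j\ge J$ we have $v\le y-w_j$, so
$$
\norm{v_j-v}\ge\norm{(v_j-(y-w_j))^+}>\norm{v_j}_L-2^{-j}.
$$
Passing to a subsequence along which $v_j\to v$, we get $\norm v_L=0$. Thus $v=0$, that is, $z\ge y$.

Now choose $0\le w_{j,m}\uparrow_mw_j$ with $\norm{w_{j,m}}\le2^{-j}$. By the claim, the vectors $\bigvee_{j=J}^mw_{j,m}$ increase to $y$, and their norms are at most $2^{1-J}$. As $J$ is arbitrary, $\norm y_L=0$ and so $y=0$.
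\end{proof}

\begin{lemma}\label{lem:Pi3}
If $\norm\cdot_L$ is a norm, then $\UO(X)$ is ${\bf\Pi}^0_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:uo}, it is enough to show that $\Oo(X)\cap[0,e]^\N$ is ${\bf\Pi}^0_3$. For $(x_n)\in[0,e]^\N$ and $y\in X_+$, put $y_{m,k}=(y-x_m\vee\ldots\vee x_{m+k})^+$ and
$$
\theta(y)=\sup_m\,\sup_{v\in X_+}\,\inf_k\Big(\norm v_L-\norm{(v-y_{m,k})^+}\Big).
$$
We claim that $x_n\oto0$ if and only if $\theta(y)\ge\norm y_{LL}$ for all $y\in X_+$.

Suppose first that $z_i\downarrow0$ witnesses $x_n\oto0$. For each $i$ there is an $m$ such that $v=(y-z_i)^+\le y_{m,k}$ for all $k$. So, by \eqref{eq:basic} with $q=\norm\cdot_L$,
$$
\theta(y)\ge\sup_i\norm{(y-z_i)^+}_L\ge\norm y_{LL}.
$$
Suppose instead that $(x_n)$ is not order null, and pick $y\in X$ with $0<y\le\limsup_nx_n$. Then $y_{m,k}\downarrow_k0$ for every $m$. By \eqref{eq:basic} and Lemma \ref{lem:LL}, we find that $\theta(y)\le0<\norm y_{LL}$. This proves the claim.

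The expression inside the infimum is Lipschitz in $(y,v)$, uniformly in $m$ and $k$. We may therefore restrict both $y$ and $v$ to $D$. So $x_n\oto0$ if and only if
$$
\forall y\in D\;\;\forall j\;\;\exists m\;\;\exists v\in D\;\;\forall k\quad\norm v_L-\norm{(v-y_{m,k})^+}\ge\norm y_{LL}-2^{-j},
$$
and the last inequality is a closed condition on $(x_n)$.
\end{proof}

\section{Reductions from trees}

In this section we assume that $\norm\cdot_L$ is not a norm, and fix $u\in X_+$ with
$$
\norm u=1,\qquad\norm u_L=0.
$$
Reductions from well-founded trees were constructed in \cite{MOC} for lattices built on a weighted tree. Here the vector $u$ alone supplies the required structure.

Let $\Seq$ be the set of strictly increasing finite sequences in $\N$. It is isomorphic to $\N^{<\N}$ under the extension order. Let $\Seq_n$ be the set of the $2^n$ members of $\Seq$ with all entries less than $n$. By a {\em tree} we mean a subset of $\Seq$ closed under initial segments, the empty tree being well-founded. The trees form a closed subset of $2^\Seq$, in which the well-founded trees are ${\bf\Pi}^1_1$-complete \cite[Theorem 27.1]{Kec}.

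\begin{lemma}\label{lem:tree}
For every $\eps>0$ there are vectors $w_s\in[0,u]$, $s\in\Seq$, such that for every tree $T$ the sequence
$$
b_n(T)=u\wedge\bigwedge_{s\in T\cap\Seq_n}w_{s\cat n}
$$
is increasing and has the following properties.
\begin{enumerate}
\item If $T$ is well-founded, then $b_n(T)\uparrow u$.
\item If $T$ is ill-founded, then $(b_n(T))_n$ has an upper bound in $X$ of norm at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k$, choose $0\le u^k_i\uparrow_iu$ with $\norm{u^k_i}\le\eps2^{-k-1}$ for all $i$. Set $w_\emptyset=0$ and
$$
w_s=\bigvee_{k<|s|}u^k_{s(k)}.
$$
Each term $w_{s\cat(n+1)}$ in the definition of $b_{n+1}(T)$ dominates a term of $b_n(T)$. Namely, it dominates $w_{s\cat n}$ if $s\in\Seq_n$, and it dominates $w_{t\cat n}$ if $s=t\cat n$. So the sequence is increasing.

(1) We may assume that $T\ne\emptyset$. For $s\in T$ and $n$ so large that $s\in\Seq_n$, put
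$$
b_{s,n}=\bigwedge\big\{w_{t\cat n}\;\big|\;s\subseteq t\in T\cap\Seq_n\big\}.
$$
As above, this is increasing in $n$. We show that $b_{s,n}\uparrow u$ by induction on the rank of $s$ in $T$. The case $s=\emptyset$ is then (1).

Fix $m$ and let $n\ge m$. If $t=s$, or if $t\supsetneq s$ and $t(|s|)\ge m$, then $w_{t\cat n}\ge u^{|s|}_m$. Every other $t$ in the definition of $b_{s,n}$ extends some $s\cat i\in T$ with $i<m$. Hence
$$
b_{s,n}\ge u^{|s|}_m\wedge\bigwedge\big\{b_{s\cat i,n}\;\big|\;i<m\;\;\&\;\;s\cat i\in T\big\}.
$$
By the induction hypothesis, the right side increases to $u^{|s|}_m$ as $n\to\infty$. So any upper bound of $(b_{s,n})_n$ dominates every $u^{|s|}_m$, and thus dominates $u$.

(2) Let $\sigma$ be an infinite branch of $T$ and put $w=\sum_ku^k_{\sigma(k)}$, so that $\norm w\le\eps$. Given $n$, let $k$ be least with $\sigma(k)\ge n$. Then $s=\sigma|k\in T\cap\Seq_n$ and
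$$
b_n(T)\le w_{s\cat n}\le w_{\sigma|(k+1)}\le w.\qedhere
$$
\end{proof}

Write $w^j_s$ and $b^j_n(T)$ for the vectors given by the lemma with $\eps=4^{-j-1}$. Since $b^j_n(T)$ depends only on $T\cap\Seq_n$, it is a continuous function of $T$.

\begin{prop}\label{prop:coanalytic}
The sets $X_{\downarrow0}$ and $X^{\uparrow\infty}$ are ${\bf\Pi}^1_1$-complete.
\end{prop}

\begin{proof}
To a tree $T$ assign the decreasing and the increasing sequence given by
$$
z_n=u-b^0_n(T),\qquad x_n=\sum_{j\le n}2^jb^j_n(T).
$$
If $T$ is well-founded, then $z_n\downarrow0$. Also, an upper bound of $(x_n)$ would dominate $2^ju$ for all $j$, which is impossible.

If $T$ is ill-founded, let $r_j$ be an upper bound of $(b^j_n(T))_n$ with $\norm{r_j}\le4^{-j-1}$. Then $z_n\ge(u-r_0)^+>0$ and $x_n\le\sum_j2^jr_j$ for all $n$.
\end{proof}

For order convergence, we use Lemma \ref{lem:tree} at two levels. We apply it to a tree in which membership is itself coanalytic, and we apply it again to test membership in that tree.

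\begin{prop}\label{prop:Gamma}
The sets $\Oo(X)$ and $\UO(X)$ are $\Gam$-hard.
\end{prop}

\begin{proof}
Let $A$ be a $\Gam$ subset of a zero-dimensional Polish space, written as in \eqref{eq:Gamma}. We index the analytic sets $A_s$ by $s\in\Seq$. Replacing $A_s$ by $\bigcup_{t\subseteq s}A_t$, we may assume that
$$
R(p)=\{s\in\Seq\mid p\notin A_s\}
$$
is a tree for every $p$. Then $p\in A$ if and only if $R(p)$ is well-founded. For each $s$, choose a continuous map $p\mapsto T_s(p)$ into the space of trees such that $T_s(p)$ is well-founded if and only if $s\in R(p)$. Define
$$
y_{m,n}(p)=\bigvee_{s\in\Seq_m}\Big(\big(u-w^0_{s\cat m}\big)\wedge b^m_n\big(T_s(p)\big)\Big)\in[0,u].
$$
This is continuous in $p$ and increasing in $n$.

Fix $p$ and let $Y_m=\sup_ny_{m,n}(p)\in X^\delta$. If $s\in R(p)$, then the term indexed by $s$ increases to $u-w^0_{s\cat m}$ as $n\to\infty$. The supremum of these limits over $s\in R(p)\cap\Seq_m$ is $u-b^0_m(R(p))$. Each of the at most $2^m$ remaining terms is bounded, uniformly in $n$, by a vector of norm at most $4^{-m-1}$. Hence there is an $r_m\in X_+$ with $\norm{r_m}\le2^{-m}$ and
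\begin{equation}\label{eq:Ym}
u-b^0_m(R(p))\le Y_m\le u-b^0_m(R(p))+r_m.
\end{equation}

For each $m$, apply Lemma \ref{lem:increments} with $v=u$ and $f_n=2y_{m,n}(p)$. We obtain a band projection $P_m$ and vectors $\delta_{m,n}(p)\in[0,u]$ that depend continuously on $p$. The vectors $(f_n-u)^+$ lie below $u$ and in the range of $P_m$, so $(2Y_m-u)^+\le P_mu$. Also, $P_mu\le2Y_m$ by part (3) of that lemma. Therefore
\begin{equation}\label{eq:delta}
\tfrac14(2Y_m-u)^+\le\sup_n\delta_{m,n}(p)\le2Y_m.
\end{equation}

If $p\in A$, then $b^0_m(R(p))\uparrow u$. By \eqref{eq:Ym},
$$
\sup_{m\ge j}Y_m\le u-b^0_j(R(p))+\sum_{m\ge j}r_m,
$$
and the right side decreases to $0$. So $(\delta_{m,n}(p))\in\Oo(X)$ by \eqref{eq:double} and \eqref{eq:delta}.

If $p\notin A$, then $(b^0_m(R(p)))_m$ has an upper bound $w$ with $\norm w\le\frac14$. Thus $Y_m\ge u-w$ for all $m$, and the same two formulas give
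$$
\limsup_{(m,n)}\delta_{m,n}(p)\ge\tfrac14(u-2w)^+>0.
$$
So $p\mapsto(\delta_{m,n}(p))$ reduces $A$ to $\Oo(X)$. Its values are order bounded sequences, so it also reduces $A$ to $\UO(X)$.
\end{proof}

We now drop the standing assumption of this section.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Part (B) follows from Propositions \ref{prop:upper}, \ref{prop:coanalytic} and \ref{prop:Gamma}.

For (A), the upper bounds on $X_{\downarrow0}$ and $\UO(X)$ are Lemmas \ref{lem:Gdelta} and \ref{lem:Pi3}. Since order boundedness is an analytic condition, $\Oo(X)$ is analytic. For the lower bounds, recall from \cite[Section 23.A]{Kec} that
$$
\{p\in2^\N\mid p(n)=1\text{ infinitely often}\}\quad\text{and}\quad\{p\in\N^\N\mid p(n)\to\infty\}
$$
are ${\bf\Pi}^0_2$-complete and ${\bf\Pi}^0_3$-complete, respectively. The first is reduced to $X_{\downarrow0}$ by $p\mapsto(2^{-p(0)-\ldots-p(n)}e)_n$. The second is reduced to $\UO(X)$ by $p\mapsto(2^{-p(n)}e)_n$.

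If $\Oo(X)$ is Borel, then so is $X^{\uparrow\infty}$ by Proposition \ref{prop:bounded}. Conversely, if $X^{\uparrow\infty}$ is Borel, then we are in case (A), so $\UO(X)$ is Borel. As $\Oo(X)$ consists of the $(x_n)\in\UO(X)$ with $(|x_0|\vee\ldots\vee|x_n|)_n\notin X^{\uparrow\infty}$, it is Borel too.

Finally, conditions (2)--(6) of the corollary all hold in case (A) and all fail in case (B). By \eqref{eq:HOF}, the same is true of (1).
\end{proof}

\section{Examples of spaces of each complexity}

We turn to the separable Banach lattices $X=C(K,L_1)$, with the pointwise order and the supremum norm. Elements of $L_1$ are identified with constant functions on $K$.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Suppose that the isolated points are dense in $K$, as is automatic when $K$ is countable. If $0\le x_n\uparrow x$ in $X$, then $x_n(t)\uparrow x(t)$ in $L_1$ at each isolated point $t$. Thus $\norm{x(t)}\le\sup_n\norm{x_n}$ on a dense set, and $X$ has the Fatou property. So in cases (1) and (2), Theorem \ref{thm:main}(A) applies.

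\medskip

{\bf Isolated points not dense.} Let $V\subseteq K$ be a non-empty open set without isolated points. Choose a non-zero continuous $h\colon K\to[0,1]$ vanishing off $V$, and set $u(t)=h(t)\one_{[0,1]}$. By Theorem \ref{thm:main}(B), it suffices to show that $\norm u_L=0$.

Given $\eps>0$, choose a dense sequence $(t_j)$ in $V$ and positive integers $N_j$ with $\sum_j1/N_j\le\eps$. For each $j$, choose points $t_{j,i}\to_it_j$ and continuous functions $\phi_{j,i}\colon K\to[0,1]$, $i\in\N$, with pairwise disjoint supports and $\phi_{j,i}(t_{j,i})=1$. This is possible because $t_j$ is not isolated. Let $I_{j,i}=[r/N_j,(r+1)/N_j]$, where $r$ is the remainder of $i$ modulo $N_j$, and put
$$
x_n(t)=\bigvee_{i,j\le n}h(t)\phi_{j,i}(t)\one_{I_{j,i}}.
$$
Then $(x_n)$ is increasing in $[0,u]$, and $\norm{x_n}\le\sum_j1/N_j\le\eps$ by disjointness.

Any upper bound $z$ of $(x_n)$ satisfies $z(t_{j,i})\ge h(t_{j,i})\one_{I_{j,i}}$. Letting $i\to\infty$ within each residue class modulo $N_j$, we obtain $z(t_j)\ge u(t_j)$. By density, $z\ge u$. So $x_n\uparrow u$ and $\norm u_L\le\eps$.

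\medskip

{\bf Uncountable $K$ with dense isolated points.} Let $F\subseteq K$ be a Cantor set and $Y=C(F,L_1)$. By the previous case and Theorem \ref{thm:main}(B), $Y^{\uparrow\infty}$ is ${\bf\Pi}^1_1$-complete. Dugundji's theorem \cite{Dug} provides a linear extension operator $E\colon Y\to X$ such that $Ey$ takes its values in the convex hull of $y(F)$. In particular, $E$ is positive and continuous.

An increasing sequence $(y_n)$ in $Y_+$ is order bounded if and only if $(Ey_n)$ is, since upper bounds can be extended and restricted. So Propositions \ref{prop:coanalytic} and \ref{prop:bounded} give a continuous reduction of the ill-founded trees to the analytic set $\Oo(X)$.

\medskip

{\bf Countable $K$, upper bound.} For a sequence $a=(x_n)$ in $C(K,L_1)_+$, let $\beta_K(a)\in[0,\infty]$ be the infimum of the norms of its upper bounds. By the last assertion of Theorem \ref{thm:main}, it is enough to prove that $\beta_K$ is a Borel function. We may take $K$ to be an ordinal interval $[0,\alpha]$ with $\alpha<\omega_1$, and argue by induction on $\alpha$. Restrictions of functions to subsets of $K$ are left implicit.

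If $K$ is a point, then $\beta_K(a)=\sup_n\norm{x_0\vee\ldots\vee x_n}$ by monotone convergence. At a successor step, $\beta_K$ is the maximum of two Borel functions. If $\alpha$ is a limit ordinal, then $K\setminus\{\alpha\}$ is the disjoint union of compact open intervals $K_0<K_1<\ldots$ to which the induction hypothesis applies. For $w\in(L_1)_+$, write $(a-w)^+=((x_n-w)^+)_n$ and put
\begin{gather*}
\psi_a(w)=\beta_{\{\alpha\}}\big((a-w)^+\big)+\limsup_i\beta_{K_i}\big((a-w)^+\big),\\
\mu(a)=\inf\big\{\norm w\;\big|\;\psi_a(w)=0\big\}.
\end{gather*}
We claim that
$$
\beta_K(a)=\max\big\{\mu(a),\;\sup\nolimits_i\beta_{K_i}(a)\big\}.
$$
For $\ge$, note that $\psi_a(z(\alpha))=0$ whenever $z$ is an upper bound of $a$. For $\le$, let $r$ exceed the right side and take $w$ with $\norm w<r$ and $\psi_a(w)=0$. For large $i$, the sequence $(a-w)^+$ has an upper bound $z_i$ on $K_i$, where $\norm{z_i}<r-\norm w$ and $\norm{z_i}\to0$. Let $z$ equal $w+z_i$ on these $K_i$, equal $w$ at $\alpha$, and be any upper bound of $a$ of norm less than $r$ on the finitely many other $K_i$. Then $z$ is a continuous upper bound of $a$ with $\norm z\le r$.

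It remains to see that $\mu$ is Borel. For fixed $w$, the map $a\mapsto\psi_a(w)$ is Borel. Moreover,
$$
\psi_a(w)\le\psi_a(w')+2\norm{w-w'},\qquad\psi_a(w\wedge w')\le\psi_a(w)+\psi_a(w').
$$
With $W$ a countable dense subset of $(L_1)_+$, it suffices to verify that
$$
\mu(a)=\sup_k\,\inf\big\{\norm w\;\big|\;w\in W\;\;\&\;\;\psi_a(w)<2^{-k}\big\}.
$$
The inequality $\ge$ follows from the Lipschitz estimate. If the right side is less than $r$, pick $w_k$ with $\norm{w_k}<r$ and $\psi_a(w_k)<2^{-k}$. The vector $v_m=\inf_{k\ge m}w_k$ is a norm limit of finite infima, so $\psi_a(v_m)\le2^{1-m}$. By monotone convergence, $(v_m)$ converges in norm to some $w$ with $\norm w\le r$. Then $\psi_a(w)=0$, and so $\mu(a)\le r$.

\medskip

{\bf Countable $K$, lower bound.} Call a set $A\subseteq2^\N$ {\em representable} if there are a countable compact metrizable space $K$ and a point $t\in K$ with the following property. For every interval $I\subseteq[0,1]$ and every $\eps>0$, there is a continuous map $p\mapsto a(p)$ from $2^\N$ to sequences in the order interval $[0,\one_I]$ of $C(K,L_1)$ such that
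\begin{itemize}
\item if $p\in A$, then every upper bound $z$ of $a(p)$ satisfies $z(t)\ge\one_I$,
\item if $p\notin A$, then $a(p)$ has an upper bound of norm at most $\eps$.
\end{itemize}
Clopen sets are representable with $K$ a point, by taking $a(p)$ constantly $\one_I$ or $0$.

We show that if each $A_i$ is representable, say by $(K_i,t_i)$, then so is the set $A$ of points lying in infinitely many $A_i$. For $l\in\N$, let $(K_{i,l},t_{i,l})$ be a copy of $(K_i,t_i)$. Let $K$ be the one-point compactification of the disjoint union of all the $K_{i,l}$, and let $t$ be the point at infinity. Given $I$ and $\eps$, split $I$ into intervals $I_0,\ldots,I_{N-1}$ of length at most $\eps$. For $l<N$ and $i\in\N$, take on $K_{i,l}$ the sequence associated with $A_i$, $I_l$ and $\eps2^{-i}$, and extend its terms by zero to $K$. Let $a(p)$ list all these terms in a fixed order.

If $p\in A$ and $z$ bounds $a(p)$, then for each $l<N$ we have $z(t_{i,l})\ge\one_{I_l}$ for infinitely many $i$. Hence $z(t)\ge\one_{I_l}$ for all $l<N$, that is, $z(t)\ge\one_I$. If $p\notin A$, define $z$ on $K_{i,l}$, $l<N$, to be $\one_{I_l}$ for the finitely many $i$ with $p\in A_i$, and an upper bound of norm at most $\eps2^{-i}$ for the other $i$. Set $z=0$ elsewhere. Then $z$ is continuous, bounds $a(p)$ and has norm at most $\eps$.

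Thus the representable sets are closed under increasing unions and decreasing intersections of sequences. By the monotone class theorem, every Borel set $A\subseteq2^\N$ is representable, say by $(K,t)$. Let $(a^j_m(p))_m$ be the sequence associated with $I=[0,1]$ and $\eps=4^{-j}$, and put
$$
x_n(p)=\bigvee_{j,m\le n}2^ja^j_m(p).
$$
If $p\in A$, an upper bound $z$ of $(x_n(p))$ would satisfy $z(t)\ge2^j\one_{[0,1]}$ for all $j$, which is impossible. If $p\notin A$, the sequence is bounded by the sum of an absolutely convergent series. By Proposition \ref{prop:bounded}, the complement of $A$ is a continuous preimage of $\Oo(C(K,L_1))$. Since $A$ was an arbitrary Borel set, the Borel ranks of these sets are unbounded in $\omega_1$.
\end{proof}

\end{document}
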